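\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{subsection}
\newenvironment{demo}[1]{\par\smallskip\noindent{\bf #1.}}{\par\smallskip}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\la{\lambda}
\def\ep{\epsilon}
\def\vh{\varphi}
\def\p{\partial}
\def\<{\langle}
\def\>{\rangle}
\let\on=\operatorname
\renewcommand{\Re}{\on{Re}}
\renewcommand{\Im}{\on{Im}}

\title[Perturbation theory, uniformly in the degree]
{Multiparameter perturbation of polynomials and normal operators, uniformly in the degree}
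\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how the roots of polynomials and the spectra of operators depend on several parameters, with bounds that involve neither the degree nor the dimension. In place of the increasing order of real eigenvalues we use the optimal transport map from the unit disc to the spectral measure. It decomposes a complex spectrum canonically into branches.

We show that, for a $C^{1,1}$-family of normal matrices, almost all branches are in $SBV_{\on{loc}}$ and their mean variation is bounded independently of the size of the matrices. The same holds, with $BV$ for $SBV$, for normal operators in a finite von Neumann algebra, whose spectrum may be continuous. One derivative does not suffice.

For holomorphic families normality is not needed: the bound holds for the roots of polynomials of any degree and for the Brown measures of arbitrary operators. On real parameters exactly half a derivative survives uniformly in the degree, and nothing survives in any Denjoy--Carleman class larger than the analytic one.
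\end{abstract}

\maketitle

\section{Introduction}

Suppose that a monic polynomial
\[
P(x)(z)=z^n+\sum_{j=1}^n(-1)^ja_j(x)z^{n-j},
\]
or an $n\times n$ matrix $A(x)$, depends regularly on a parameter $x$ in an open set $U\subseteq\R^q$. Perturbation theory asks for regular functions that represent its roots or eigenvalues. Since the theory is ultimately meant for operators, one also wants to know which part of the answer survives as $n\to\infty$, when the eigenvalues merge into a continuous spectrum.

For Hermitian matrices both questions have a simple answer. The increasingly ordered eigenvalues are Lipschitz functions of the matrix, with constant $1$ for every $n$. This passes to the spectral scale of a self-adjoint operator in a finite von Neumann algebra, cf.\ \cite{Petz}. Finer results on real spectra, for fixed $n$, are due to Rellich \cite{Rellich}, Bronshtein \cite{Bronshtein}, and Kurdyka and Paunescu \cite{KP}.

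If the spectrum is complex and $q\ge2$, monodromy forces the eigenvalues to jump, and the natural regularity is bounded variation. Rainer \cite{R11} proved that the roots of quasianalytic families of polynomials, and the eigenvalues and eigenvectors of such families of normal matrices, can be chosen in $SBV_{\on{loc}}$. Normal operators with compact resolvent are treated in \cite{R13}. Parusi\'nski and Rainer found the optimal Sobolev regularity of continuous roots \cite{PR18}. They also obtained $SBV$-roots for coefficients of class $C^k$, with $k$ depending on $n$ and $q$ \cite{PR20}. See the survey \cite{PRsurvey}. These selection theorems rest on induction on $n$ or on resolution of singularities. They give no bound that is uniform in $n$, and they reach operators only through isolated eigenvalues. The Hoffman--Wielandt inequality \cite{HW} is uniform in $n$, but it controls only the \emph{unordered} eigenvalues (cf.\ \cite{PR26}) and says nothing about the jumps.

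In this paper we prove selection theorems that are uniform in $n$ and remain true for continuous spectra. Let $\mu_x$ be the normalized counting measure of the roots or eigenvalues, or more generally the spectral measure with respect to a trace. As $\mu_x$ need not have atoms, we label the spectrum by the points of the unit disc $\D$, with its normalized Lebesgue measure $\rho$. A \emph{parameterization} of $(\mu_x)$ is a Borel map
\[
\la:U\times\D\to\C,\qquad (x,u)\mapsto\la_u(x)\in\on{supp}\mu_x,
\]
such that $u\mapsto\la_u(x)$ has distribution $\mu_x$ for every $x$. For a polynomial this says that each \emph{branch} $\la_u$ is a root and that, at each $x$, a root of multiplicity $m$ is taken by a proportion $m/n$ of the branches. We measure the regularity of $\la$ by
\[
d_\la(x,y):=\int_\D|\la_u(x)-\la_u(y)|\,d\rho(u)
\]
and by the \emph{mean variation} $\int_\D|D\la_u|\,d\rho(u)$, a measure on $U$ which includes the jumps.

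By Brenier's theorem there is, up to nullsets in $\D$, exactly one parameterization such that $u\mapsto\la_u(x)$ is the gradient of a convex function for each $x$. We call it the \emph{spectral scale}. For real spectra it is the increasing ordering. We show the following, where $K\subseteq U$ is compact and $C$ depends only on $K$ and $U$.
\begin{enumerate}
\item[(i)] Let $A$ be a family of normal matrices of any size, or of normal operators in a finite von Neumann algebra. Assume that $\|A\|\le R$ and that the second derivatives of $A$ are bounded by $L$. Then almost every branch of the spectral scale is in $BV_{\on{loc}}$, and the mean variation has a density $g$ with $\int_Kg^2\le C(R^2+RL)$ (theorem \ref{normal}).
\item[(ii)] The same holds, with $\int_Kg^2\le CR^2$, for a holomorphic family of polynomials on $U\subseteq\C^q$ whose roots are bounded by $R$. It also holds for the Brown measures of a holomorphic family of arbitrary operators (theorem \ref{hol}).
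\item[(iii)] If the families in (ii) are restricted to real parameters, then
\[
\int_{K\cap\R^q}d_\la(x+h,x)^2\,dx\le CR^2|h|
\]
for small $h\in\R^q$ (theorem \ref{hol}).
\end{enumerate}
For matrices and polynomials the branches in (i) and (ii) belong to $SBV_{\on{loc}}$. Table \ref{summary} lists these results together with the examples that delimit them. In section \ref{secnotrace} we obtain $BV$-selections of the spectrum also when there is no trace.

\begin{table}[ht]
\caption{\label{summary}Regularity of the spectrum, uniformly in $n$.}
{\small
\begin{tabular}{|l|l|l|l|}
\hline
{\bf Family} & {\bf Dependence on $x$} & {\bf Branches} & {\bf Reference}\\
\hline\hline
Hermitian & Lipschitz & Lipschitz & classical\\
\hline
normal & $C^{1,1}$ & $BV$, not $W^{1,1}$ & \ref{normal}, \ref{exjump}\\
normal & $C^1$ in $L^2(\tau)$ & not $BV$ & \ref{exC1}\\
\hline
general & holomorphic & $BV$, not $W^{1,1}$ & \ref{hol}, \ref{exL2}\\
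general & real analytic & exactly $1/2$ derivative & \ref{hol}, \ref{exhalf}\\
general & $C^M\supsetneq C^\omega$ & no modulus of continuity & \ref{exDC}\\
\hline
\end{tabular}}
\end{table}

The proofs rest on a single inequality (proposition \ref{key}). It bounds the \emph{square} of the first differences of the spectral scale by the \emph{second} differences of a bounded scalar function. Its hypothesis is that the spectrum at $x$ can be coupled with the spectra at surrounding points so as to form nearly a martingale. For normal operators the spectral projections provide this coupling. For holomorphic families it comes from plurisubharmonicity.

Several ingredients are borrowed. Transport maps serve as multivariate quantiles in \cite{CGHH}. Their regularity in time was proved by Loeper \cite{Loeper} and in \cite{ACDF} for densities bounded above and below, which excludes the measures of interest here. For general targets they depend only H\"older continuously on the measure, see \cite{OAI,WW}. Lemma \ref{stab} is a version of known estimates for almost optimal couplings \cite{LN,CDM,Ford,WW}. Brenier \cite{B03} asked whether a measure valued map of finite Dirichlet energy is a superposition of Sobolev functions. Lavenant \cite{Lavenant} showed that this fails even for harmonic maps, and he studied the subharmonicity of convex functionals along them. One can read (i) and (ii) as superposition principles in $BV$.

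Two questions are not settled here. For finite $n$ our parameterization has a continuum of labels. It yields a system of exactly $n$ functions with the corresponding difference estimates for $|h|\ge n^{-1/2}$ (proposition \ref{system}), but we do not know whether there is one of total variation $O(n)$. Nor do we know whether $BV$-parameterizations exist for normal families of class $C^{1,\alpha}$, $0<\alpha<1$.

\subsection*{Notation}
We identify $\C$ with $\R^2$ and write $\<u,z\>=\Re(\bar uz)$. The open ball with center $x$ and radius $r$ is $B_r(x)$, and $\cL^q$ is Lebesgue measure. We put
\[
\Delta^2_hf(x):=f(x+h)+f(x-h)-2f(x).
\]
The space of Borel probability measures on $\{|z|\le R\}\subseteq\C$, with the weak topology, is $\cP_R$. It is metrized by $W_1(\mu,\nu)=\min\E|Z-Z'|$, the minimum over all pairs of random variables with laws $\mu$ and $\nu$.

\section{Preliminaries}

\subsection{Spectral measures}\label{measures}
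Throughout, $\cM$ is a von Neumann algebra with a faithful normal tracial state $\tau$. The basic example is the algebra of $n\times n$ matrices with $\tau=\frac1n\on{Trace}$. We write $\|B\|_p=\tau(|B|^p)^{1/p}$, so that $\|B\|_1\le\|B\|_2\le\|B\|$.

A normal $A\in\cM$ has the spectral measure $\mu_A$, given by $\int f\,d\mu_A=\tau(f(A))$. Its support is $\on{spec}A$. For arbitrary $A\in\cM$ the \emph{Brown measure} \cite{Brown} is the probability measure $\mu_A$ on $\on{spec}A$ with
\[
\int\log|z-\zeta|\,d\mu_A(\zeta)=\tau(\log|z-A|),\qquad z\in\C.
\]
The two notions agree for normal $A$. For a matrix, $\mu_A$ is the normalized counting measure of the eigenvalues.

\subsection{Functions of bounded variation}
Cf.\ \cite{AFP}. A function $f\in L^1_{\on{loc}}(U,\C)$ is in $BV_{\on{loc}}$ if its distributional derivative $Df$ is a Radon measure. It is in $SBV_{\on{loc}}$ if, moreover, the Cantor part $D^cf$ vanishes. Difference quotients converge to derivatives as distributions. Hence, for open $O\Subset U$ and any sequence $t_k\searrow0$,
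\begin{equation}\label{lsc}
|Df|(O)\le\liminf_{k\to\infty}\sum_{i=1}^q\frac1{t_k}\int_O|f(x+t_ke_i)-f(x)|\,dx.
\end{equation}

\begin{lemma}\label{BVlem}
Let $\la:U\times\D\to\C$ be bounded and Borel, and let $W\Subset U\subseteq\R^q$ be open. Suppose that $\int_Wd_\la(x+h,x)^2\,dx\le N^2|h|^2$ for all small $h$. Then $\la_u\in BV(W)$ for almost every $u$, and the mean variation has a density $g$ on $W$ with $\|g\|_{L^2(W)}\le qN$.
\end{lemma}

\begin{demo}{Proof}
The functions $t^{-1}\sum_id_\la(x+te_i,x)$ have norm at most $qN$ in $L^2(W)$. Along some sequence $t_k\searrow0$ they converge weakly to a function $\tilde g$ with the same bound. By \eqref{lsc}, Fatou's lemma, and Fubini's theorem, $\int_\D|D\la_u|(O)\,d\rho\le\int_O\tilde g$ for every open $O\subseteq W$. Both assertions follow.
\qed\end{demo}

\begin{lemma}\label{SBVlem}
Let $f\in BV_{\on{loc}}(U,\C)$. Suppose that on each compact segment in $U$ there are absolutely continuous functions $f_1,\dots,f_n$ with $f(t)\in\{f_1(t),\dots,f_n(t)\}$ for all $t$. Then $f\in SBV_{\on{loc}}$.
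\end{lemma}

\begin{demo}{Proof}
The Cantor part can be computed on lines \cite[3.108]{AFP}, so we may assume $q=1$. Let $\tilde f$ be the right continuous representative of $f$. By right continuity the sets $\{\tilde f=f_j\}$ cover the interior of the segment. The Cantor part of a $BV$-function vanishes on countable sets and on each level set \cite[3.92]{AFP}. So $D^cf=D^c(f-f_j)$ vanishes on $\{\tilde f=f_j\}$ for each $j$.
\qed\end{demo}

\section{The spectral scale}

\subsection{Brenier's map}
Let $\mu\in\cP_R$. By Brenier's theorem \cite{B91}, there is a convex function $\phi$ on $\D$ whose gradient $T_\mu:=\nabla\phi$ pushes $\rho$ forward to $\mu$, and $T_\mu$ is unique almost everywhere. Since $|\nabla\phi|\le R$, we may extend $\phi$ to a convex $R$-Lipschitz function on $\C$. We put
\[
F(\mu):=\int\<u,T_\mu(u)\>\,d\rho(u),\qquad S(\mu):=\int|z|^2\,d\mu(z).
\]

\begin{lemma}[Almost optimal couplings]\label{stab}
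Let $X$ and $Z$ be random variables with laws $\rho$ and $\mu\in\cP_R$. Then $\delta:=F(\mu)-\E\<X,Z\>\ge0$ and
\[
\E|Z-T_\mu(X)|\le5\sqrt{R\delta}.
\]
\end{lemma}

\begin{demo}{Proof}
Let $\phi^*(z)=\sup_{v\in\C}(\<v,z\>-\phi(v))$. Almost everywhere we have $\phi(u)+\phi^*(T_\mu(u))=\<u,T_\mu(u)\>$. So $\phi^*$ is $\mu$-integrable, and
\[
\ep:=\phi(X)+\phi^*(Z)-\<X,Z\>\ge0
\]
has mean $\delta$. For a unit vector $e$ and $r>0$,
\begin{align*}
\phi(X+re)&\ge\<X+re,Z\>-\phi^*(Z)=\phi(X)+r\<e,Z\>-\ep,\\
\phi(X-re)&\ge\phi(X)-r\<e,T_\mu(X)\>.
\end{align*}
Adding these inequalities, and doing the same for $-e$, we find
\[
r\,|\<e,Z-T_\mu(X)\>|\le\ep+\Delta^2_{re}\phi(X).
\]
On a line parallel to $e$ the second derivative of $\phi$ is a positive measure of mass at most $2R$. So the integral of $\Delta^2_{re}\phi\ge0$ over the line is at most $2Rr^2$. As $\D$ has width $2$ and area $\pi$, we get $\E\,\Delta^2_{re}\phi(X)\le4Rr^2/\pi$. Optimizing $r$ gives $\E|\<e,Z-T_\mu(X)\>|\le4\sqrt{R\delta/\pi}$. Sum over $e=1$ and $e=i$, and use $8/\sqrt\pi<5$.
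\qed\end{demo}

\subsection{Definition of the spectral scale}\label{scale}
Taking $X$ and $Z$ independent shows $F\ge0$, and clearly $F\le R$. Given $\mu,\nu\in\cP_R$, we can choose $Z$ of law $\mu$ with $\E|Z-T_\nu(X)|=W_1(\mu,\nu)$. Then $F(\mu)\ge\E\<X,Z\>\ge F(\nu)-W_1(\mu,\nu)$. By symmetry,
\begin{equation}\label{FLip}
|F(\mu)-F(\nu)|\le W_1(\mu,\nu).
\end{equation}
For this coupling $\delta\le2W_1(\mu,\nu)$. So $\mu\mapsto T_\mu\in L^1(\rho)$ is continuous, by lemma \ref{stab}.

We fix representatives as follows. The mean of $T_\mu$ over $B_{1/k}(u)\cap\D$ is continuous in $(\mu,u)$. Let $T_\mu(u)$ be its limit as $k\to\infty$, if the limit exists and lies in $\on{supp}\mu$. This is a Borel condition, and for each $\mu$ it holds for almost all $u$. Otherwise let $T_\mu(u)$ be a point of $\on{supp}\mu$ that is Borel in $\mu$; such a point exists by the Kuratowski--Ryll-Nardzewski theorem.

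Now let $U\ni x\mapsto\mu_x\in\cP_R$ be Borel. Its \emph{spectral scale} is the parameterization
\[
\la_u(x):=T_{\mu_x}(u).
\]
We abbreviate $F(x)=F(\mu_x)$ and $S(x)=S(\mu_x)$, and we set
\[
G(x):=S(x)+RF(x),\qquad\text{so that}\quad 0\le G\le2R^2.
\]

\subsection{Couplings}\label{coupling}
A \emph{coupling at $x\in U$} is a random variable $(Z_0,Y,Z)$ with values in $\C\times U\times\C$ such that:
\begin{enumerate}
\item $Z_0$ has law $\mu_x$ and is independent of $Y$.
\item The conditional law of $Z$ given $Y=y$ is $\mu_y$.
\end{enumerate}
Its \emph{drift} is $\beta:=\E|b|$, where $b:=\E[Z\mid Z_0]-Z_0$.

\begin{proposition}[Main inequality]\label{key}
For every coupling at $x$, the spectral scale satisfies
\[
\E\,d_\la(Y,x)^2\le26\,\big(\E\,G(Y)-G(x)+3R\beta\big).
\]
\end{proposition}

\begin{demo}{Proof}
We realize the coupling in the following way. Draw $X$ with law $\rho$, put $Z_0=T_{\mu_x}(X)$, and then draw $(Y,Z)$ from its conditional law given $Z_0$. Then $\E[Z-Z_0\mid X]=b$. By (1), the conditional law of $Y$ given $X$ is constant, so $X$ and $Y$ are independent.

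Write $\E_y$ for the expectation given $Y=y$. Under this condition $X$ has law $\rho$ and $Z$ has law $\mu_y$. Put
\[
a(y):=\E_y|Z-Z_0|^2,\qquad\delta(y):=F(y)-\E_y\<X,Z\>.
\]
By lemma \ref{stab},
\[
d_\la(y,x)=\E_y|T_{\mu_y}(X)-Z_0|\le5\sqrt{R\delta(y)}+\sqrt{a(y)},
\]
and hence $d_\la(y,x)^2\le26\,(R\delta(y)+a(y))$. It remains to average over $y$. Since $\E\<X,Z_0\>=F(x)$, $|X|\le1$, and $|Z_0|\le R$,
\begin{align}
\E\,\delta(Y)&=\E\,F(Y)-F(x)-\E\<X,b\>\le\E\,F(Y)-F(x)+\beta,\nonumber\\
\E\,a(Y)&=\E\,S(Y)-S(x)-2\,\E\<Z_0,b\>\le\E\,S(Y)-S(x)+2R\beta.\label{pyth}
\end{align}
This gives the assertion.
\qed\end{demo}

\section{Perturbation of normal operators}

\begin{theorem}[$BV$-spectrum of normal families]\label{normal}
Let $U\subseteq\R^q$ be open. Let $A:U\to\cM$ be a family of normal operators which is continuous for $\|\cdot\|_1$ and satisfies
\[
\|A(x)\|\le R,\qquad\|\Delta^2_hA(x)\|_1\le L|h|^2\quad\text{whenever }[x-h,x+h]\subseteq U.
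\]
Let $\la$ be the spectral scale of $(\mu_{A(x)})$. For each compact $K\subseteq U$ there are $C,h_0>0$, depending only on $K$ and $U$, such that:
\begin{enumerate}
\item $\int_Kd_\la(x+h,x)^2\,dx\le C(R^2+RL)|h|^2$ for $|h|\le h_0$.
\item Almost every branch $\la_u$ belongs to $BV_{\on{loc}}(U)$. The mean variation has a density $g$, and $\int_Kg^2\,dx\le C(R^2+RL)$.
\item If $A$ is a family of matrices, almost every branch belongs to $SBV_{\on{loc}}(U)$.
\end{enumerate}
\end{theorem}

The hypotheses hold locally for every normal family of class $C^{1,1}$ in the operator norm.

\begin{demo}{Proof}
The moments $\tau(A(x)^kA(x)^{*l})$ are continuous in $x$, hence so is $\mu_x:=\mu_{A(x)}$.

Left multiplication by $A(x)$ and right multiplication by $A(y)$ are commuting normal operators on $L^2(\cM,\tau)$. Their joint spectral measure at the vector $1$ is a probability measure $\gamma_{x,y}$ on $\C^2$ with
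\[
\int f_1(z)f_2(\zeta)\,d\gamma_{x,y}(z,\zeta)=\tau\big(f_1(A(x))f_2(A(y))\big)
\]
for continuous $f_1,f_2$. Its marginals are $\mu_x$ and $\mu_y$. (This is Connes' joint distribution \cite{Connes}. For matrices it is the doubly stochastic matrix used in \cite{HW}.)

Let $Y$ take the values $x\pm h$ with probability $1/2$ each. Given $Y=y$, let $(Z_0,Z)$ have law $\gamma_{x,y}$. This is a coupling at $x$. For continuous $f$ with $|f|\le1$,
\[
\big|\E[f(Z_0)(Z-Z_0)]\big|=\tfrac12\big|\tau\big(f(A(x))\,\Delta^2_hA(x)\big)\big|\le\tfrac12L|h|^2.
\]
The supremum over $f$ shows that $\beta\le\frac12L|h|^2$. So proposition \ref{key} yields
\begin{equation}\label{pointwise}
d_\la(x+h,x)^2\le26\,\big(\Delta^2_hG(x)+3RL|h|^2\big).
\end{equation}
Choose $\chi\in C_c^\infty(U)$ with $\chi\ge\mathbf1_K$. For small $h$,
\[
\int\chi\,\Delta^2_hG\,dx=\int G\,\Delta^2_h\chi\,dx\le2R^2|h|^2\int\|\nabla^2\chi\|\,dx.
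\]
Integrating \eqref{pointwise} against $\chi$ therefore proves (1). Assertion (2) follows from lemma \ref{BVlem}, applied to relatively compact neighborhoods of $K$.

A continuous matrix function with second differences $O(|h|^2)$ is locally Lipschitz. On a compact segment its eigenvalues can be chosen continuously \cite[II 5.2]{Kato}, and for normal matrices every such choice is Lipschitz \cite{R13}. So lemma \ref{SBVlem} gives (3).
\qed\end{demo}

\begin{example}[Jumps occur for linear families]\label{exjump}
For $x\in\C=\R^2$ the matrix
\[
A(x)=\begin{pmatrix}0&x&0\\0&0&x\\ \bar x&0&0\end{pmatrix}
\]
is a multiple of a unitary matrix. Its eigenvalues solve $z^3=|x|^2x$, so none of them is continuous on a circle around $0$. A $W^{1,1}$-function has a continuous representative on almost every such circle. Thus no eigenvalue is of class $W^{1,1}$ near $0$.
\end{example}

\begin{example}[One derivative is not enough]\label{exC1}
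There is a bounded family of normal operators $A:\R^2\to\cM$, of class $C^1$ for $\|\cdot\|_2$, such that no $f\in BV((0,1)^2)$ satisfies $f(x)\in\on{spec}A(x)$ almost everywhere. As in Wermer's example \cite{Wermer}, we add square roots on lacunary scales.

Let $\sigma(y)=\sin\pi y_1+i\sin\pi y_2$. Its zeros are the points of $\Z^2$, each of index $\pm1$, and $|\sigma(y)|\ge2\on{dist}(y,\Z^2)$. The matrix
\[
N=\begin{pmatrix}0&|\sigma|\sigma\\|\sigma|^2&0\end{pmatrix}
\]
is normal, traceless, periodic, and $C^1$ in $y$. Its eigenvalues $\pm s$ satisfy $s^2=|\sigma|^3\sigma$ and $|s|=|\sigma|^2\le2$. Let $\cM$ be the infinite tracial tensor product of $2\times2$ matrix algebras, and let $N_j$ be $N$ acting in the $j$-th factor. Put $r_j=2^{-4^j}$, $b_j=r_j/j$, and
\[
A(x)=\sum_{j\ge1}b_jN_j(x/r_j).
\]
The series converges in norm and its sum is normal. The derivatives of the terms are mutually orthogonal in $L^2(\cM,\tau)$ and of size $O(1/j)$, so $A$ is $C^1$ for $\|\cdot\|_2$. The spectrum of $A(x)$ consists of the sums $\sum_jb_js_j$ with $s_j\in\on{spec}N(x/r_j)$.

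Consider the closed squares of side $r_j$ in $(0,1)^2$ with center in $r_j\Z^2$. Call such a square \emph{good} if $|\sigma(x/r_i)|\ge r_i$ on it for all $i<j$. A square that violates this for $i$ lies within distance $r_i^2$ of $r_i\Z^2$. That set has area $\pi r_i^2$ in the unit square. So there are at least $\frac12r_j^{-2}$ good squares.

Suppose that $f$ is a selection with variation $V<\infty$. Fix $J$, and let $h>0$ be small in terms of $J$. By averaging, there is a translate of $h\Z^2$ whose edges $[x,y]$ in $(0,1)^2$ satisfy
\[
\sum_{[x,y]}|f(x)-f(y)|\le2V/h,
\]
and at whose vertices we can write $f(x)=\sum_ib_is_i(x)$ as above. Let $j\le J$. A good square with center $p$ contains at least $r_j/(8h)$ disjoint lattice loops which wind once around $p$ in the region $|x-p|_\infty\ge r_j/4$. On these loops $|s_j|\ge1/4$, and $|s_i|\ge r_i^2$ for $i\le j$.

The continuation of $s_j$ around such a loop changes sign. So the loop has an edge $[x,y]$ such that, for some $i\le j$, the value $s_i(y)$ is the negative of the continuation of $s_i(x)$. Take the least such $i$. Since $4\sum_{l>i}b_l\le8r_i^3b_i\le\frac12b_i|s_i(x)|$, we obtain, uniformly as $h\to0$,
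\[
|f(x)-f(y)|\ge\tfrac32b_i|s_i(x)|-o(1)\ge b_j/4.
\]
Thus, for each $j\le J$, at least $1/(16r_jh)$ edges carry an increment of size at least $b_j/4$. It follows that
\[
\frac{2V}h\ge\sum_{j\le J}\frac{b_j-b_{j+1}}4\cdot\frac1{16r_jh}\ge\frac1{128h}\sum_{j\le J}\frac1j,
\]
which is false for large $J$.
\end{example}

\section{Analytic perturbation of polynomials and operators}

\subsection{Analytic families of measures}\label{anfam}
Let $U\subseteq\C^q$ be open. We call a family $\mu_x\in\cP_R$, $x\in U$, \emph{analytic} if
\[
v(x,z):=\int\log|z-\zeta|\,d\mu_x(\zeta)
\]
is plurisubharmonic on $U\times\C$. Such a family is Borel, because $\mu_x=\frac1{2\pi}\Delta_zv(x,\cdot)$. Its restrictions to complex lines are again analytic. The main examples are the following.
\begin{enumerate}
\item The normalized counting measures of the roots of a monic polynomial $P$ with holomorphic coefficients. Here $v=\frac1n\log|P|$. If $|a_j|\le r^j$ for all $j$, one can take $R=2r$.
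\item The Brown measures of a holomorphic family $A:U\to\cM$ with $\|A\|\le R$. Indeed, $B\mapsto\tau(\log|B|)$ is plurisubharmonic on $\cM$, by \cite{Brown}.
\item The equilibrium measures on the Julia sets of a holomorphic family of monic polynomials of degree at least $2$ with bounded coefficients. Here $v$ is the dynamical Green function. Bifurcations are allowed.
\end{enumerate}

\subsection{Dilations}\label{dil}
We shall use the following form of Strassen's theorem \cite[XI, T53]{Meyer}. Let $\mathcal K$ be a convex cone of continuous real functions on a compact metric space. Assume that $\mathcal K$ contains the constants and is closed under taking maxima. Let $\alpha,\alpha'$ be probability measures with $\int\vh\,d\alpha\le\int\vh\,d\alpha'$ for all $\vh\in\mathcal K$. Then there are random variables $\xi,\xi'$ with laws $\alpha,\alpha'$ such that $\vh(\xi)\le\E[\vh(\xi')\mid\xi]$ for all $\vh\in\mathcal K$.

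\begin{lemma}\label{mart}
Let $(\mu_x)$ be an analytic family on $U\subseteq\C$, with spectral scale $\la$. Then $G$ is subharmonic. If $\overline{B_r(x)}\subseteq U$ and $Y$ is uniformly distributed on $\p B_r(x)$, then
\begin{equation}\label{circle}
\E\,d_\la(Y,x)^2\le26\,\omega_r(x),\qquad\text{where }\ \omega_r(x):=\E\,G(Y)-G(x).
\end{equation}
\end{lemma}

\begin{demo}{Proof}
\emph{Step 1.} Let $\vh$ be continuous and plurisubharmonic on $\C^2$. We claim that $\Phi(x):=\int\vh(x,z)\,d\mu_x(z)$ satisfies the sub-mean value inequality on circles. This is a known property of slices of currents, cf.\ \cite{DS}, and we recall the argument.

We may assume that $\vh$ is smooth. Let $\eta_\ep$ be a standard radial mollifier on $\C$ and put $w=v*(\eta_\ep\otimes\eta_\ep)$. This is a smooth plurisubharmonic function, and $w(x,\cdot)$ is the potential of
\[
\mu_x^\ep=\int\eta_\ep(y)\,(\mu_{x-y}*\eta_\ep)\,dy\in\cP_{R+\ep}.
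\]
As $\ep\searrow0$, the function $w$ decreases pointwise to $v$. Hence $\mu^\ep_x\to\mu_x$ for \emph{every} $x$.

For $s>R+\ep$ the mean of $w(x,\cdot)$ over $|z|=s$ equals $\log s$. So the non-negative function $w_{x\bar x}$ vanishes for $|z|>R+\ep$. The same is true of $w_{z\bar z}$, and thus of the whole Levi form. Integration by parts in $z$ now gives
\[
\p_x\p_{\bar x}\int\vh\,w_{z\bar z}\,d\cL^2
=\int\big(\vh_{x\bar x}w_{z\bar z}+\vh_{z\bar z}w_{x\bar x}-2\Re(\vh_{x\bar z}w_{z\bar x})\big)\,d\cL^2\ge0,
\]
because both Levi forms are positive semidefinite. So $\int\vh(x,z)\,d\mu^\ep_x(z)$ is subharmonic in $x$. The claim follows by bounded convergence.

\emph{Step 2.} Apply \ref{dil} to the restrictions of these functions $\vh$ to the compact set $\overline{B_r(x)}\times\{|z|\le R\}$. Take $\alpha=\delta_x\otimes\mu_x$, and let $\alpha'$ be the mean of $\delta_y\otimes\mu_y$ over $y\in\p B_r(x)$. Step 1 verifies the hypothesis. We obtain $\xi=(x,Z_0)$ and $\xi'=(Y,Z)$.

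The cone contains the real parts of all holomorphic polynomials. Therefore
\[
\E[Z\mid Z_0]=Z_0\quad\text{and}\quad\E[(Y-x)^k\mid Z_0]=0\ \text{ for }k\ge1.
\]
The second identity says that, given $Z_0$, the variable $Y$ is uniform on the circle. So $(Z_0,Y,Z)$ is a coupling at $x$ with drift $0$, and \eqref{circle} follows from proposition \ref{key}. In particular $\omega_r\ge0$.

\emph{Step 3.} Suppose that a bounded Borel function $\Psi$ satisfies the sub-mean value inequality on circles and that $\Psi*\eta_\ep\to\Psi$ pointwise. Then $\Psi$ is subharmonic. Indeed, the functions $\Psi*\eta_\ep$ are subharmonic, so $\Psi$ has a subharmonic representative, to which they converge everywhere.

This applies to $S$, by step 1 and since $S(\mu^\ep_x)=(S*\eta_\ep)(x)+O(\ep^2)$. Hence $\E\,S(Y)\to S(x)$ as $r\to0$. By \eqref{FLip} and \eqref{pyth},
\[
|\E\,F(Y)-F(x)|\le\E|Z-Z_0|\le\big(\E\,S(Y)-S(x)\big)^{1/2}\to0.
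\]
So $\omega_r(x)\to0$ for every $x$, and the criterion applies to $G$.
\qed\end{demo}

\begin{theorem}[Analytic families]\label{hol}
Let $\mu_x\in\cP_R$ be an analytic family on $U\subseteq\C^q$, with spectral scale $\la$. For each compact $K\subseteq U$ there are $C,h_0>0$, depending only on $K$ and $U$, such that:
\begin{enumerate}
\item $\int_Kd_\la(x+h,x)^2\,d\cL^{2q}\le CR^2|h|^2$ for $h\in\C^q$, $|h|\le h_0$.
\item $\int_{K\cap\R^q}d_\la(x+h,x)^2\,d\cL^q\le CR^2|h|$ for $h\in\R^q$, $|h|\le h_0$.
\item Almost every branch $\la_u$ belongs to $BV_{\on{loc}}(U)$. The mean variation has a density $g$, and $\int_Kg^2\,d\cL^{2q}\le CR^2$.
\item For the roots of a polynomial, almost every branch belongs to $SBV_{\on{loc}}(U)$.
\end{enumerate}
\end{theorem}

\begin{demo}{Proof}
Choose $s>0$ with $4s<\on{dist}(K,\p U)$, and let $t:=|h|\le h_0:=s/3$. Consider a complex line $\ell$ parallel to $h$. We identify it isometrically with $\C$ so that $h$ becomes $t$. By lemma \ref{mart}, $G$ is subharmonic on $U\cap\ell$. Let $\nu$ be its Riesz measure. Jensen's formula reads
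\begin{equation}\label{jensen}
\omega_r(a)=\int\log^+\frac r{|a-\zeta|}\,d\nu(\zeta).
\end{equation}
With $r=4s$ it gives $\nu(B_{2s}(a))\le2R^2/\log2$ for $a\in K\cap\ell$. The $s$-neighborhood of $K\cap\ell$ is covered by a bounded number of such discs. So its $\nu$-measure is at most $CR^2$.

Let $a\in K\cap\ell$. We average the inequality
\[
d_\la(a+t,a)^2\le2d_\la(\zeta,a)^2+2d_\la(\zeta,a+t)^2
\]
over $\zeta\in B_t(a)\subseteq B_{2t}(a+t)$. Since $\omega_r$ increases with $r$, \eqref{circle} yields
\[
d_\la(a+t,a)^2\le52\,\omega_t(a)+208\,\omega_{2t}(a+t).
\]
By \eqref{jensen}, the right side involves $\nu$ only on the $s$-neighborhood of $K\cap\ell$. The integral of $a\mapsto\log^+(r/|a-\zeta|)$ over $\C$ equals $\pi r^2/2$, and its integral over any real line is at most $2r$. Hence the integral of $d_\la(a+t,a)^2$ over $K\cap\ell$ is at most $CR^2t^2$. Over the intersection of $K$ with a real line in $\ell$ it is at most $CR^2t$. Fubini's theorem gives (1) and (2).

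Assertion (3) follows from (1) and lemma \ref{BVlem}. On a compact real segment the coefficients of the polynomial are real analytic, so by Puiseux's theorem the roots have an absolutely continuous parameterization (cf.\ \cite{R11}). Thus lemma \ref{SBVlem} gives (4).
\qed\end{demo}

The next three examples show that the theorem is sharp. They apply to all parameterizations, not only to the spectral scale.

\begin{example}[The exponent $2$ is optimal]\label{exL2}
Let $P(x)(z)=z^n-x$, with $x\in\C$ and $n\ge2$. As in \ref{exjump}, no root is of class $W^{1,1}$ near $0$. Almost everywhere, the approximate gradient of a $BV$-root agrees with the gradient of a local holomorphic root. So $g\ge\frac1n|x|^{1/n-1}$. For $p>2$ and $n\ge p/(p-2)$ this function is not in $L^p_{\on{loc}}$.
\end{example}

\begin{example}[Half a derivative is optimal on real parameters]\label{exhalf}
Let $\Lambda$ be a large absolute constant and $m\ge2$. Put $\ep_k=\Lambda^{-k}$, $\kappa(s)=s/(1-s)^2$, and
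\begin{gather*}
f(w)=w^m+\sum_{k=1}^m\kappa(w/\ep_k),\\
P(x)(z)=\big(f(z^m)-\cos m^2x\big)\prod_{k=1}^m(z^m-\ep_k)^2.
\end{gather*}
Then $P$ is monic of degree $n=3m^2$, with entire coefficients. For $|\Im x|<1$ its roots satisfy $|z|\le3$, because $|f(z^m)|>3^{m^2}-1>e^{m^2}$ for $|z|>3$. So theorem \ref{hol} applies with the same $U$ and $R$ for all $m$.

Since $\kappa(s)=\kappa(1/s)$, we have $f(\ep_ks)=\kappa(s)+O(1/\Lambda)$ on the annulus $\frac12\le|s|\le2$, uniformly in $k$ and $m$. The equation $\kappa(s)=c$ means $s+1/s=2+1/c$. For $c\in[\frac12,1]$ it has no solution in this annulus. For $c\in[-1,-\frac12]$ it has two solutions on the unit circle. We apply Rouch\'e's theorem to $(1-s)^2(f(\ep_ks)-c)$. If $\Lambda$ is large, then for real $x$ and each $k$:
\begin{enumerate}
\item If $\cos m^2x\ge\frac12$, no root of $P(x)$ satisfies $\frac12\le|z^m/\ep_k|\le2$.
\item If $\cos m^2x\le-\frac12$, then $2m$ roots of $P(x)$ satisfy $\frac23\le|z^m/\ep_k|\le\frac32$.
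\end{enumerate}
Fix a Lipschitz function $\chi\ge0$ which is supported in $[\frac12,2]$ and equals $1$ on $[\frac23,\frac32]$. Put
\[
\psi(z)=\frac1m\sum_{k=1}^m\chi(|z|^m/\ep_k).
\]
The terms have disjoint supports in $\{|z|\ge1/(2\Lambda)\}$, so $\on{Lip}\psi$ is bounded independently of $m$. The integral $\int\psi\,d\mu_x$ is $0$ in case (1) and at least $2/(3m)$ in case (2). The shift by $h=\pi/m^2$ interchanges the two cases. Hence every parameterization satisfies
\[
\int_0^\pi d_\la(x+h,x)\,dx\ge\frac{2\pi}3\cdot\frac2{3m\on{Lip}\psi}\ge c_0\sqrt h,
\]
with an absolute constant $c_0>0$.
\end{example}

\begin{example}[Quasianalyticity is not enough]\label{exDC}
Let $M_j\ge1$ and $M_j^{1/j}\to\infty$. This is the case for every Denjoy--Carleman class $C^M\supsetneq C^\omega$ considered in \cite{R11}. For an integer $k\ge1$ let
\[
P(x)(z)=z^n-a(x),\qquad a(x)=e^{-n(2+\sin kx)}.
\]
We have $|a|\le e^{-n/3}$ for $|\Im x|\le1/k$. If $n$ is large in terms of $k$, Cauchy's estimates give $|a^{(j)}|\le e^{-n/3}k^jj!\le j!\,M_j$ on $\R$ for all $j$. So these polynomials, and their companion matrices, are bounded in $C^M$.

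All roots have modulus $e^{-2-\sin kx}$. Thus $\int_0^{2\pi}d_\la(x+\pi/k,x)\,dx$ is bounded below by a positive constant, for all $k$ and all parameterizations. In particular, normality cannot be dropped in theorem \ref{normal}.
\end{example}

\section{Systems of $n$ roots}

The difference estimates in theorems \ref{normal} and \ref{hol} pass to complete systems of roots or eigenvalues, up to an error that tends to $0$ as $n\to\infty$.

\begin{proposition}\label{system}
Let $\mu_x\in\cP_R$ be a Borel family of normalized counting measures of $n$ points, with spectral scale $\la$. There is a Borel numbering $z_1(x),\dots,z_n(x)$ of these points such that, with an absolute constant $C$,
\[
\frac1n\sum_{j=1}^n|z_j(x)-z_j(y)|\le d_\la(x,y)+CRn^{-1/2}\quad\text{for all }x,y.
\]
\end{proposition}

\begin{demo}{Proof}
Cut $\D$ into $n$ sets $\Omega_j$ of equal area and diameter at most $cn^{-1/2}$. Fix $x$, write $T=T_{\mu_x}=\nabla\phi$, and let $t_j(x)$ be the mean of $T$ over $\Omega_j$. By convexity, $|DT|(\D)\le\Delta\phi(\D)\le2\pi R$. Hence
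\[
\sum_j\int_{\Omega_j}|T-t_j|\,d\rho\le n\iint_{|u-u'|\le cn^{-1/2}}|T(u)-T(u')|\,d\rho\,d\rho\le CRn^{-1/2}.
\]
Also cut $\D$ into $n$ sets $\Omega_i'$ of equal area on each of which $T$ is constant. The matrix $(n\rho(\Omega_j\cap\Omega'_i))$ is doubly stochastic. By Birkhoff's theorem, some numbering satisfies $\frac1n\sum_j|z_j(x)-t_j(x)|\le CRn^{-1/2}$. Taking the first permutation of the lexicographic numbering that minimizes this sum is a Borel choice. Finally, $\frac1n\sum_j|t_j(x)-t_j(y)|\le d_\la(x,y)$.
\qed\end{demo}

\section{Operators without a trace}\label{secnotrace}

In the absence of a trace there is no measure to parameterize. One can still select the spectral value nearest to, or farthest from, a given point. Its variation is again controlled by the second derivatives of a scalar function.

\begin{theorem}[$BV$-selections of the spectrum]\hfill
\begin{enumerate}
\item Let $A(x)$, $x\in U\subseteq\R^q$, be bounded normal operators on a Hilbert space, of class $C^{1,1}$ in the operator norm. There is a sequence $p_k\in BV_{\on{loc}}(U,\C)$ such that $\on{spec}A(x)$ is the closure of $\{p_k(x):k\ge1\}$ for every $x$.
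\item Let $A$ be a holomorphic map from $U\subseteq\C^q$ into a unital Banach algebra. There is $p\in BV_{\on{loc}}(U,\C)$ with $p(x)\in\on{spec}A(x)$ for every $x$.
\end{enumerate}
\end{theorem}

\begin{demo}{Proof}
For $w\in\C$ choose a point $p(x,w)\in\on{spec}A(x)$ nearest to $w$ in case (1), and farthest from $w$ in case (2). Put $\Phi(x,w)=|p(x,w)-w|^2$. This function is locally Lipschitz in $w$. Wherever it is differentiable in $w$,
\[
p(x,w)=w-\p_{\bar w}\Phi(x,w).
\]
We show below that the $x$-derivatives of $\p_{\bar w}\Phi$ are Radon measures on $U\times\C$. Then the difference quotients of $p$ in $x$ are bounded in $L^1_{\on{loc}}(U\times\C)$. By \eqref{lsc} and Fatou's lemma, $p(\cdot,w)\in BV_{\on{loc}}(U)$ for almost every $w$. One such $w$ proves (2), and a dense sequence of them proves (1).

In case (1), normality gives $\Phi(x,w)=\inf_{\|\xi\|=1}\|(A(x)-w)\xi\|^2$. This is an infimum of functions that are locally uniformly $C^{1,1}$. So $\Phi$ is locally semiconcave, and all its second derivatives are measures.

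In case (2), let $r$ denote the spectral radius. By Vesentini's theorem \cite[3.4.7]{Aupetit}, $\log r$ is plurisubharmonic along holomorphic maps. Hence $\Phi=r(A(x)-w)^2$ is plurisubharmonic in $(x,w)$, and $\p_{x_j}\p_{\bar w}\Phi$ is a measure. Likewise
\[
H(x,\xi):=\log r(e^{\xi A(x)})=\max\{\Re(\xi z):z\in\on{spec}A(x)\}
\]
is plurisubharmonic on $U\times\C$. Since $|z|^2=\sup_\xi(2\Re(\xi z)-|\xi|^2)$,
\[
\Phi(x,w)=|w|^2+\sup_{\xi\in\C}\big(2H(x,\xi-\bar w)-|\xi|^2\big).
\]
Being upper semicontinuous, $\Phi$ is therefore also plurisubharmonic in $(x,\bar w)$. So $\p_{\bar x_j}\p_{\bar w}\Phi$ is a measure as well.
\qed\end{demo}

\end{document}
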